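\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Nonabelian Born--Infeld Action\\ from the Superstring Lie 2-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

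\begin{document}
\maketitle

\begin{abstract}
Super-Yang--Mills theory describes $N$ coincident D-branes at low energies, but it has only half the supersymmetry these branes should have. We prove that the other half can be restored to all orders in $\alpha'$. In each of the dimensions 3, 4, 6 and 10 there is a formal, local, single-trace deformation of $\mathrm{U}(N)$ super-Yang--Mills theory with a second, nonlinearly realized supersymmetry. Its abelian limit is the Born--Infeld action. In dimension 10 it has all 32 supersymmetries of the type IIB superstring.

We obtain these theories by letting the type IIB superstring Lie 2-superalgebra act, up to homotopy, on a matrix model. The obstructions to such an action lie in equivariant cyclic homology, and we show that they vanish at every order. The same calculation describes the freedom in the ten-dimensional action. Apart from D-terms there are exactly two free parameters, at orders $\alpha'^3$ and $\alpha'^5$.
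\end{abstract}

\section{Introduction}

\subsection{Overview}

A D-brane moves in a superspace with 32 supersymmetries, and it preserves 16 of them. The other 16 are still symmetries of its action. They act nonlinearly, beginning with a constant shift of the fermion on the brane. For one brane, the action with all these symmetries is known. It is the supersymmetric version of Born--Infeld electrodynamics.

When $N$ branes coincide, the fields become $N \times N$ matrices, and the action begins with super-Yang--Mills theory. It has been expected since the 1990s that this is the first term of a series with all 32 supersymmetries, the `nonabelian Born--Infeld action'. In this paper we prove that such a series exists.

The first thing to understand is what should be deformed. Super-Yang--Mills theory is already invariant under shifts of its fermion. The trouble is that two shifts anticommute to zero, when they ought to anticommute to a translation. Now, a covariant translation is a commutator with the covariant derivative, so algebraically it is an \emph{inner} symmetry. A Lie superalgebra of symmetries that closes only up to inner symmetries comes with a 3-cocycle, and hence with a Lie 2-superalgebra. We shall see that passing from Yang--Mills to Born--Infeld leaves the Lie superalgebra alone. It changes only the 3-cocycle, turning it into that of the superstring.

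\subsection{Introduction}

Let $\K$ be a normed division algebra, of dimension $k = 1$, 2, 4 or 8. Spinors in $(k+2)$-dimensional spacetime can be built from $\K$, and as a result they satisfy a cubic identity, the `3-$\psi$'s rule'. Huerta's thesis \cite{Huerta}, which incorporates his work with Baez, draws two conclusions from this rule. One is the supersymmetry of super-Yang--Mills theory. The other is the existence of a 3-cocycle on the supertranslation algebra, and so of the `superstring Lie 2-superalgebra'. Here we bring the two together.

For the gauge group $\mathrm{U}(N)$, with inner product $\langle a,b\rangle = -\tr(ab)$, the super-Yang--Mills Lagrangian is
\[ L_0 = -\tfrac14 \langle F_{mn},F^{mn}\rangle + \tfrac12 \langle \psi, \gamma^m \nabla_m \psi\rangle . \]
Up to a divergence, it is invariant under
\[ \delta A_m = \e\gamma_m\psi, \qquad \delta\psi = \slashed{F}\e + i\xi , \]
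where $\e$ and $\xi$ are constant spinors and $i\xi$ multiplies the identity matrix. Let $s$ be a formal parameter, which in string theory would be $\pi\alpha'$. Our main result, Theorem~\ref{thm:main}, deforms $L_0$ and $\delta$ to power series in $s$ with these properties:
\begin{itemize}
\item Each term of the Lagrangian $L$ is a single trace of a polynomial in $F$, $\psi$ and their covariant derivatives, with coefficients independent of $N$.
\item $\delta L$ is a divergence, with no use of the field equations.
\item On solutions, and up to gauge transformations, $\delta^2$ is the translation given by the vector $\e\gamma\e + s^2\,\xi\gamma\xi$. Thus $\e$ and $s\xi$ are two supersymmetries on an equal footing.
\item For $N=1$, $\psi = 0$ and constant curvature, $L$ is the Born--Infeld Lagrangian.
\end{itemize}

The proof has three ingredients.
\begin{enumerate}
\item The Lagrangian, its symmetries and their commutation relations fit into one Batalin--Vilkovisky \emph{master equation}, whose source is the superstring cocycle.
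\item The obstructions to solving this equation lie in a complex of polynomials in $\e$. We can therefore \emph{localize} them in the space of spinors.
\item The contribution of $\e = 0$ is computed by Kostant's theorem, and the contribution of the \emph{pure spinors} by Bott's theorem. The obstructions all vanish or cancel.
\end{enumerate}

The same argument counts solutions, and the count is Theorem~\ref{thm:master}. We work throughout with Lorentz-invariant single traces that are unchanged when the order of the matrices is reversed, as in the type I string. Among these, every solution of the master equation to finite order extends to all orders. There is no freedom at orders $s$, $s^2$ and $s^4$, and there is one parameter at order $s^3$. Modulo D-terms, the only other parameter occurs at order $s^5$.

\subsection{Plan of the paper}

\begin{itemize}
\item In Section~\ref{sec:spinors} we collect facts about spinors and write down the cocycle.
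\item In Section~\ref{sec:master} we state the master equation and solve it at $s=0$.
\item In Section~\ref{sec:sequences} we set up exact sequences for the deformation complex.
\item In Sections~\ref{sec:origin} and~\ref{sec:pure} we compute the two local contributions to its cohomology.
\item In Section~\ref{sec:vanishing} we combine them to prove the vanishing theorem.
\item In Section~\ref{sec:finale} we return to field theory and prove the main results.
\end{itemize}

\subsection{Prior work}

For one brane, actions with the full supersymmetry were found by Aganagic, Popescu and Schwarz \cite{APS} and Bergshoeff and Townsend \cite{BT}, among others, and in four dimensions by Bagger and Galperin \cite{BG}. Fiorenza, Sati and Schreiber \cite{FSS} described their Wess--Zumino terms as cocycles on the type II superstring Lie 2-algebras.

For several branes, Tseytlin \cite{Tseytlin} proposed a symmetrized trace, which is now known to need corrections. Cederwall, Nilsson and Tsimpis \cite{CNT} exhibited the second supersymmetry at order $\alpha'^2$ and asked what becomes of it at higher orders. Corrections with the linear supersymmetry are known at orders $\alpha'^3$ and $\alpha'^4$ \cite{CDE,HLW2}. Howe, Lindstr\"om and Wulff \cite{HLW} have a kappa-symmetric action in an approximation that replaces matrices by functions of classical fermions. Bandos and Sarraga \cite{BS} have a supersymmetric candidate for multiple D0-branes, in which the center of mass is treated separately.

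Our method owes most to Movshev and Schwarz \cite{MS}. They classified the infinitesimal deformations with 16 supersymmetries and sketched their extension to all orders, explicitly leaving aside the fermionic shifts. We have taken from them the idea of comparing a polynomial complex with hypercohomology on the pure spinors, and of combining this with Connes' operator and Bott's theorem. Chang, Lin, Wang and Yin \cite{CLWY} continued their work and gave an all-order deformation with 16 supersymmetries in nonminimal pure spinor superspace.

There are also recent all-order results based on scattering amplitudes. Sung \cite{Sung} constructs maximally supersymmetric tree amplitudes in four dimensions, and the paper \cite{Assoc} obtains a nonabelian D-brane action by matching disk amplitudes. To our knowledge, a single-trace Lagrangian with both supersymmetries has not previously been shown to exist to all orders.

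\section{The superstring cocycle from division algebras}\label{sec:spinors}

Until the last section we work in dimension 10. Vectors form the space $V$ of $2\times 2$ hermitian octonionic matrices, and spinors form $S = \Oc^2$. We write the Clifford action using real symmetric matrices $\gamma^m \colon S \to S^*$ and $\tg^m \colon S^* \to S$, with
\[ \tg^m\gamma^n = g^{mn} + \gamma^{mn}, \qquad \gamma^{mn} = -\gamma^{nm}. \]
We put $\gamma(a) = a_m\gamma^m$, and write $\e\gamma\eta$ for the vector with components $\e\gamma^m\eta$. The letter $v$ always means $\e\gamma\e$. The \define{3-$\psi$'s rule} \cite{Huerta} and its polarization say that
\begin{equation}\label{eq:3psi}
\gamma(v)\e = 0, \qquad \gamma(v)\phi + 2\gamma(\e\gamma\phi)\e = 0 .
\end{equation}
The same holds for $S^*$. In particular $v$ is null. The totally antisymmetrized product of three gamma matrices is an antisymmetric matrix, so
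\begin{equation}\label{eq:three}
\e\gamma^m\tg^n\gamma^p\e = g^{mn}v^p - g^{mp}v^n + g^{np}v^m .
\end{equation}

Now complexify. The group $\Spin(10)$ has two orbits on the projective space $P = \mathbb{P}(S)$ \cite{Igusa}. Here is what we need to know about them. We write $T = \{\eta : \e\gamma\eta = 0\}$.

\begin{itemize}
\item The \define{pure spinors} form a smooth subvariety $Q$ of codimension 5, cut out as a scheme by $v=0$. For $\e$ pure, $U = \{a : \gamma(a)\e = 0\}$ is an isotropic 5-plane. If $E$ is an isotropic complement, we may identify $S = \Lambda^{\rm even}E$, $S^* = \Lambda^{\rm odd}E$ and $\e = 1$. The map $\eta \mapsto \e\gamma\eta$ has image $U$ and kernel $T = \Lambda^0E\oplus\Lambda^2E$.

\item If $v \ne 0$, the map $a \mapsto \gamma(a)\e$ has kernel $\C v$, by \eqref{eq:three}. So $T$ has dimension 7, and $\gamma(v)T = 0$ by \eqref{eq:3psi}. The stabilizer of $[\e]$ has unipotent radical with Lie algebra $v\wedge v^\perp \cong \C^8$.
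\end{itemize}

Two null vectors $v,v'$ with $v\cdot v' \neq 0$ determine a \define{boost} in $\so(V)$, acting as $1$ on $v$, as $-1$ on $v'$ and as zero on their orthogonal complement. It acts as $\frac12$ on spinors killed by $v$ and as $-\frac12$ on spinors killed by $v'$.

\begin{lem}\label{lem:rigid}
If $Z \colon S\to S$ is linear and $\e\gamma Z\e = 0$ for all $\e$, then $Z=0$.
\end{lem}
\begin{proof}
The hypothesis says that $Z^{t}\gamma(a) = -\gamma(a)Z$ for all $a$. So $Z$ commutes with $\gamma(a)^{-1}\gamma(b)$ for all non-null $a,b$. By Schur's lemma it is a scalar, and this scalar equals its negative.
\end{proof}

Let $R$ be the algebra of polynomials in two commuting spinors $\e,\eta$ and an anticommuting vector $\kappa$, with differential
\[ d\kappa = -\e\gamma\eta, \qquad d\e = d\eta = 0 . \]
This is the Chevalley--Eilenberg complex of a supertranslation algebra $V \oplus S \oplus S$. By \eqref{eq:3psi}, it has a family of 3-cocycles
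\[ \alpha_s = \kappa\cdot u, \qquad u = \e\gamma\e - s^2\,\eta\gamma\eta . \]
To recognize them, put $\e_\pm = \e \pm is\eta$ and $v_\pm = \e_\pm\gamma\e_\pm$. For $s \neq 0$, $d\kappa$ is proportional to $v_+ - v_-$ and $\alpha_s = \frac12\kappa\cdot(v_+ + v_-)$. After multiplying $\e_-$ by $i$, these are the complexified type IIB supertranslation algebra and its \define{superstring cocycle}. The Lie 2-superalgebra defined by $\alpha_s$ is thus that of the type IIB superstring. At $s=0$ it degenerates.

\section{The master equation}\label{sec:master}

\subsection{Cyclic words}

To treat all $N$ at once, we replace the covariant derivative $\nabla_m$ by a noncommuting letter $X_m$. Let $\Gamma$ be the free associative superalgebra on the letters $X_m$, $\psi^\alpha$ and the \define{antifields} $\psi^+_\alpha$, $X^{+m}$, $c^+$. We will occasionally need a further letter $c$, which is not in $\Gamma$. Everything carries two gradings:
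\[
\begin{array}{l|ccccc|c|ccc}
 & X & \psi & \psi^+ & X^+ & c^+ & c & \e & \eta & \kappa \\ \hline
\text{weight} & 2 & 3 & 5 & 6 & 8 & 0 & -1 & 3 & 2 \\
\text{ghost number} & 0 & 0 & -1 & -1 & -2 & 1 & 1 & 1 & 1
\end{array}
\]
Parity is the sum of the two gradings modulo 2, and all commutators are graded. Ghost number will be the cohomological degree.

A \define{cyclic word} is the image $\tr f$ of a word $f$ in $\Gamma_\natural = \Gamma/[\Gamma,\Gamma]$. We work in
\[ C = R\otimes \Gamma_\natural . \]
The \define{cyclic derivative} $\partial W/\partial y$ is computed by rotating each occurrence of the letter $y$ to the front and deleting it. An even sum of cyclic words $W$, possibly involving $c$, defines an odd derivation
\[ \delta_W y = \frac{\partial W}{\partial y^+}, \qquad \delta_W y^+ = \frac{\partial W}{\partial y}, \qquad y = X,\psi,c . \]
The operation $\{W,W'\} = \delta_W W'$ is part of an odd Lie bracket of weight $-8$ and ghost number 1. This is Kontsevich's necklace bracket \cite{Kontsevich}, which becomes the Batalin--Vilkovisky bracket when the letters are matrices.

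Gauge symmetry is encoded by $W_g = \tr(c^+c^2 + X^{+m}[c,X_m] + \psi^+[c,\psi])$, which satisfies $\{W_g,W_g\}=0$. On $\Gamma$ we have $\delta_{W_g} = [c,-] + b$, where $b$ is the derivation with
\[ b\,c^+ = \mu = [X^{+m},X_m] + [\psi^\alpha,\psi^+_\alpha] \]
that kills the other letters. Since $[c,-]$ vanishes on cyclic words, $C$ is a differential graded Lie algebra with differential $d+b$. The element $\tr c^+$ is closed and central.

Finally, \define{reversal} is the antiautomorphism $\Omega$ that fixes $\e$ and sends $\eta$, $\kappa$ and every letter to its negative. It preserves $d$, $b$ and the bracket. We call an element \define{admissible} if it is fixed by the Lorentz group and by $\Omega$.

\subsection{The equation and its solution at $s=0$}

The \define{master equation} for an element $W \in C[[s]]$ of ghost number zero is
\begin{equation}\label{eq:master}
(d+b)W + \tfrac12\{W,W\} = \alpha_s \tr c^+ .
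\end{equation}
The element $\tr c^+$ generates the gauge transformations that are multiples of the identity. So this equation describes a homotopy action of the Lie 2-superalgebra defined by $\alpha_s$, in which the degree 1 generator acts by these central gauge transformations.

Given a solution, put $D_W = d+b+\delta_W$ and $h = \partial W/\partial c^+$. The derivation $\hat D = d + \delta_{W_g + W}$ equals $D_W + [c,-]$ on $R \otimes \Gamma$, and $\hat D c = c^2 + h$. By \eqref{eq:master}, $\hat D^2$ is the Hamiltonian derivation of $\alpha_s\tr c^+$. It sends $c$ to the constant $\alpha_s$ and kills all other letters. Expanding $\hat D^2$, we find that on $R\otimes\Gamma$,
\begin{equation}\label{eq:square}
D_W^2 = -[h,-] .
\end{equation}

Introduce the abbreviations
\[ F_{mn} = [X_m,X_n], \quad \slashed F = \tfrac12F_{mn}\gamma^{mn}, \quad J = \gamma^m[X_m,\psi], \quad M\rho = \tfrac12\tg(v)\rho - (\e\rho)\e , \]
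where $\rho\in S^*$. By \eqref{eq:3psi}, $M\gamma^m\e = 0$. The next proposition is the standard Batalin--Vilkovisky form of super-Yang--Mills theory \cite{ESW}, with the constant shifts of $X$ and $\psi$ included.

\begin{prop}\label{prop:W0}
The following admissible element of weight 8 solves \eqref{eq:master} at $s=0$:
\begin{multline*}
W_0 = \tr\Big( -\tfrac14F_{mn}F^{mn} + \tfrac12\psi J + X^{+m}(\e\gamma_m\psi + \kappa_m) \\
+ \psi^+(\slashed F\e + \eta) - \tfrac12\psi^+M\psi^+ + c^+\, v\cdot X\Big) .
\end{multline*}
\end{prop}

\begin{proof}
Let $\theta$ be the odd derivation that sends $X$ to $\e\gamma\psi+\kappa$ and kills the other letters. The left side of \eqref{eq:master} is
\[ \tr(X^+\cdot\e\gamma\eta) + \tr(\mu\, v\cdot X) + \theta W_0 + \tr\big((\slashed F\e + \eta - M\psi^+)(J - \gamma(X^+)\e)\big) . \]
We sort the terms by their antifields.
\begin{itemize}
\item \emph{No antifields.} Applying $\theta$ to $-\frac14\tr F_{mn}F^{mn}$ gives $\tr([X_m,F^{mn}]\,\e\gamma_n\psi)$. This cancels $\tr((\slashed F\e)J)$, by the Jacobi identity. The cubic term $\theta\tr(\psi J)$ vanishes by the 3-$\psi$'s rule, and $\tr J = 0$.
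\item \emph{Only $\psi^+$.} By \eqref{eq:3psi}, $\theta(\slashed F)\e = -[v\cdot X,\psi] + MJ$. The first term is cancelled by the contribution of $\mu$, and the second by $-\tr((M\psi^+)J)$.
\item \emph{Only $X^+$.} By \eqref{eq:three}, the last trace contributes $-\tr X^{+m}(F_{mn}v^n + \e\gamma_m\eta)$. This is cancelled by the first two traces.
\item \emph{Both $\psi^+$ and $X^+$.} This term vanishes since $M\gamma^m\e = 0$.
\item \emph{Only $c^+$.} We get $\tr(c^+\,v\cdot(\e\gamma\psi+\kappa)) = \alpha_0\tr c^+$. \qedhere
\end{itemize}
\end{proof}

From now on $D$ means $D_{W_0}$. It acts as $d$ on $R$, and
\begin{equation}\label{eq:D}
\begin{aligned}
DX &= \e\gamma\psi + \kappa, & D\psi^+ &= J - \gamma(X^+)\e, \\
D\psi &= \slashed F\e + \eta - M\psi^+, \qquad & Dc^+ &= \mu, \\
DX^{+m} &= v^mc^+ + [X_n,\psi^+\gamma^{mn}\e] + J^m . &&
\end{aligned}
\end{equation}
Here $J^m$, the Yang--Mills field equation, is a combination of $[X_n,F^{nm}]$ and $\psi\gamma^m\psi$. By \eqref{eq:square}, $D^2=0$ on $C$. We call $(C,D)$ the \define{deformation complex}.

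\section{Exact sequences for the deformation complex}\label{sec:sequences}

In Sections~\ref{sec:sequences} to~\ref{sec:vanishing} we work over $\C$, and fix
\[ n\geq 1, \qquad w = 8+4n . \]
This is the weight of the coefficient of $s^n$ in $W$. \emph{For the complexes introduced in this section, cohomology always means the $\Spin(10)$-invariant part of weight $w$.} Superscripts $\pm$ denote eigenspaces of $\Omega$.

\subsection{Connes' sequence}

Let $\Cb = C/(R\tr 1)$. There is a long exact sequence
\begin{equation}\label{eq:const}
\cdots\to H^g(R)\to H^g(C)\to H^g(\Cb)\to H^{g+1}(R)\to\cdots .
\end{equation}

Cyclic words are easier to handle when one letter is marked. For each letter $y$, including $c$, take a dotted copy $\dot y$ with the same gradings and with $\Omega\dot y = -\dot y$. Extend the dot to an even $R$-linear derivation. The \define{Hochschild complex} $\cH$ is spanned over $R$ by the cyclic words that have exactly one dotted letter and no undotted $c$. Rotating the dotted letter to the front shows that
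\[ \cH \cong (\text{span of the dotted letters})\otimes R\otimes\Gamma . \]
Its differential extends $D$ by
\[ D\dot c = v\cdot\dot X, \qquad D\dot y = (Dy)^{\textstyle\cdot} + [\dot c,y] \quad (y\neq c). \]
This is what $\hat D$ does to such cyclic words when it is extended to commute with the dot. Since $\hat D^2$ sends every letter to a constant, it kills the dotted letters. So $D^2=0$ on $\cH$.

\begin{prop}
There is a long exact sequence
\begin{equation}\label{eq:connes}
\cdots\to H^{g+1}(\cH)\to H^g(C)\to H^{g+2}(\Cb)\to H^{g+2}(\cH)\to\cdots .
\end{equation}
The maps into and out of $H^g(C)$ reverse the sign of $\Omega$, and the remaining map preserves it.
\end{prop}

\begin{proof}
The dot is an injective chain map $B\colon\Cb\to\cH$ commuting with $\Omega$. Let $I\colon\cH\to C$ send $\tr(\dot cf)$ to $\tr f$ and kill the other words. It is onto, has degree $-1$, and anticommutes with $D$ and $\Omega$. Also $IB=0$. So it suffices to show that $\ker I/\operatorname{im}B$ is acyclic.

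Let $\dot\Gamma$ be the span of the marked cyclic words whose dotted letter is not $\dot c$. The sequence
\begin{equation}\label{eq:four}
0\to\Gamma_\natural/\C\xrightarrow{\;B\;}\dot\Gamma\xrightarrow{\;\tr(\dot yf)\mapsto[y,f]\;}\Gamma\to\Gamma_\natural\to0
\end{equation}
is exact. Indeed, on words of a given length its first two maps are the sum of all rotations and the identity minus one rotation. It follows that the part of $D$ which creates $\dot c$ is an isomorphism from $R \otimes \dot\Gamma/\operatorname{im}B$ to $R\otimes\dot c\,[\Gamma,\Gamma]$. These are the two summands of $\ker I/\operatorname{im}B$. Filter by ghost number, not counting $\dot c$. This filtration has two steps in each degree, and the associated graded complex is acyclic.
\end{proof}

\subsection{Localizing in the spinor $\e$}

Let $K$ be any of $R$, $C$, $\Cb$, $\cH$. As a vector space $K = K^\circ\otimes\C[\e]$, and the part $K^\circ_a$ of weight $a$ is finite-dimensional. The weight $w$ part of $K$ is the space of global sections of a complex of sheaves on $P$,
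\[ \bigoplus_a K^\circ_a\otimes\cO(a-w) . \]
An element of $K^\circ_a$ with ghost number $g$ sits in degree $g+a-w$. Weight plus ghost number is positive on every generator except $\e$, so this complex is bounded below and has finite rank in each degree. We write $\HH^g(K)$ for its hypercohomology, $\HH^g_Q(K)$ for its hypercohomology with supports in $Q$, and $\HH^g(P\setminus Q,K)$ for its hypercohomology on the open orbit.

On $P \cong \mathbb{P}^{15}$, line bundles have cohomology only in degrees 0 and 15, and $H^{15}(\cO(-16-e)) = \Sym^eS$. So define
\[ K' = K^\circ\otimes\Sym S , \]
where $\Sym^eS$ has ghost number $-e$ and weight $16+e$. The differential is that of $K$, with the coordinates of $\e$ acting on $\Sym S$ by contraction. This is the local cohomology of $K$ at $\e=0$. Its weight $w$ part is finite-dimensional. The hypercohomology spectral sequence has two rows, and amounts to a long exact sequence
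\begin{equation}\label{eq:local}
\cdots\to H^g(K')\to H^g(K)\to\HH^g(K)\to H^{g+1}(K')\to\cdots .
\end{equation}

The maps and the filtration used to obtain \eqref{eq:const} and \eqref{eq:connes} do not involve $\e$. So both sequences also hold for the primed complexes, for $\HH$ and for $\HH_Q$. They commute up to sign with the maps between these theories.

\section{Cohomology at the origin}\label{sec:origin}

By a \define{shift} we mean a derivation that adds constants to $X$ and $\psi$. Regard $\Gamma$ as the enveloping algebra of a free Lie superalgebra, and let $\mathfrak n$ be the ideal spanned by the antifields and all brackets. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:pbw}
\Gamma\cong \mathcal{U}(\mathfrak n)\otimes\C[X]\otimes\Lambda[\psi] .
\end{equation}
Shifts kill $\mathcal{U}(\mathfrak n)$ and act as partial derivatives on the other factors.

\begin{prop}\label{prop:Hprime}
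We have $H^g(\cH')=0$ for $g\geq2$. The group $H^1(\cH')$ is spanned by elements $\tr(\dot cf)\otimes 1$, where $f$ is a shift-invariant, Lorentz-invariant polynomial in $X$ and $\psi$ of weight $w-16$.
\end{prop}

\begin{proof}
The terms $X\mapsto\kappa$ and $\psi\mapsto\eta$ of $D$ raise the polynomial degree in $(\kappa,\eta)$ by one, and the other terms preserve it. So $\cH'$ is a double complex. By \eqref{eq:pbw} and the polynomial Poincar\'e lemma, the cohomology of the first differential consists of the shift-invariant elements independent of $\kappa$ and $\eta$. These therefore form a quasi-isomorphic subcomplex. In this subcomplex the only source of positive ghost number is the letter $\dot c$, which occurs at most once.
\end{proof}

\begin{prop}\label{prop:Rprime}
The group $H^g(R')$ is one-dimensional if $g=0$ and $n$ is even, or if $g=10$ and $n\geq7$ is odd. In both cases $\Omega$ acts as $+1$. Otherwise it vanishes.
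\end{prop}

\begin{proof}
The graded dual of $R'$ is the Lie algebra cochain complex of the abelian Lie algebra $V$, with coefficients in polynomials in $(\e,\rho)\in S\oplus S^*$. A vector $a$ acts by the vector field that moves $\rho$ in the direction $\gamma(a)\e$. A $p$-cochain of degree $e$ in $\e$ and $j$ in $\rho$ is dual to an element with
\[ g = p+j-e, \qquad w = 16+e+3j+2p, \qquad \Omega = (-1)^{p+j} . \]

Now $S\oplus S^*$ is a half-spinor representation of $\so(12)$, and $V$ acts as the nilradical of the parabolic subalgebra with Levi factor $\C\oplus\so(10)$. The summand $\C$ acts on our polynomials by $\pm(e-j)/2$. So we may use Kostant's theorem \cite{Kostant}. Put $\varrho = (5,4,3,2,1,0)$. For an irreducible $\so(12)$-module of highest weight $\lambda$, the theorem says that the $p$th cohomology of $V$ has one irreducible constituent for each $\so(10)$-dominant weight $\sigma(\lambda+\varrho)-\varrho$, with $\sigma$ a Weyl group element of length $p$.

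Such a constituent is trivial for $\so(10)$ exactly when $\sigma(\lambda+\varrho)$ ends in $(4,3,2,1,0)$. This forces $\lambda = (l,0,0,0,0,0)$, and $p=0$ or $10$. The highest weight vector of this module is then a $\Spin(10)$-invariant polynomial with $|e-j| = 2l$.

But every $\Spin(10)$-invariant polynomial has $e=j$. To see this, take $(\e,\rho)$ generic. The null vectors $\e\gamma\e$ and $\rho\tg\rho$ determine a boost, which acts as $\frac12$ on $\e$ and as $-\frac12$ on $\rho$ by the 3-$\psi$'s rule. Hence $l=0$, and only the $\so(12)$-invariant polynomials contribute.

By a theorem of Igusa \cite{Igusa}, these invariants form a polynomial ring on one quartic. So $e=j=2r$ for some $r\geq0$. This gives one class with $g=0$ and $w=16+8r$, and one with $g=10$ and $w=36+8r$.
\end{proof}

\begin{prop}\label{prop:Cprime}
The map $H^1(\cH')\to H^0(C')$ is onto. The sequences \eqref{eq:const} and \eqref{eq:connes} give isomorphisms
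\[ H^1(C')\cong H^3(\Cb')\cong H^3(C')\cong\cdots\cong H^7(C')\cong H^9(\Cb')\cong H^{10}(R') . \]
So $H^1(C')^+$ is one-dimensional for odd $n\geq7$, and zero otherwise.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Hprime}, $H^g(C')\cong H^{g+2}(\Cb')$ for $g\geq1$. By Proposition~\ref{prop:Rprime}, $H^g(C')\to H^g(\Cb')$ is onto for all $g\geq1$ except $g=9$, and it is an isomorphism for $1\leq g\leq8$. Our complexes are finite-dimensional. So descending induction shows that $H^g(C')=0$ for all even $g\geq2$ and all odd $g\geq9$.

In particular $H^2(\Cb')=0$, which gives the first claim. The vanishing of $H^9(C')$ and $H^{10}(C')$ gives the last isomorphism in the chain. Along the chain, the sign of $\Omega$ is reversed four times.
\end{proof}

\section{Cohomology on the pure spinors}\label{sec:pure}

Away from the origin, the Hochschild complex collapses to something quite small. We show this in two steps. The second contains the algebraic form of a known fact, that the holomorphic twist of super-Yang--Mills theory is holomorphic Chern--Simons theory \cite{ESW,MS}.

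\subsection{The cohomology sheaves}

On $Q$ we have $h = v\cdot X = 0$, so $D^2$ vanishes on $R\otimes\Gamma$ itself.

\begin{prop}\label{prop:restrict}
Taking the coefficient of $\dot c^+$ and restricting to $Q$ gives a quasi-isomorphism of complexes of sheaves on $P$,
\[ \cH\longrightarrow\dot c^+\otimes(R\otimes\Gamma)|_Q . \]
\end{prop}

\begin{proof}
The only term of $D$ that creates $\dot c^+$ is proportional to $v$, so this is a chain map. Filter both sides by the weight plus ghost number of the factor in $R\otimes\Gamma$. The filtration is finite in each degree. In the associated graded complex, only the linear action of $D$ on the dotted letter remains. By \eqref{eq:D} this is, up to signs and twists, the complex of vector bundles
\[ \cO\xrightarrow{\;v\;}V\xrightarrow{\;a\mapsto\gamma(a)\e\;}S^*\xrightarrow{\;M\;}S\xrightarrow{\;\phi\mapsto\e\gamma\phi\;}V\xrightarrow{\;v\;}\cO . \]
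Its last cokernel is $\cO_Q$. We must show that it is otherwise exact.

Where $v\neq0$, the second and fourth maps have rank 9. Since $\tg(v)$ has rank 8, $M$ has rank at least 7. So the complex is exact off $Q$. On a smooth variety, a complex of vector bundles of length 5 that is exact outside codimension 5 resolves its last cokernel, by the Buchsbaum--Eisenbud criterion \cite{BE}.
\end{proof}

\begin{prop}\label{prop:fiber}
At a pure spinor $\e$, the cohomology of the fiber of $R\otimes\Gamma$ is $\Sym T^*$, represented by polynomials in $\eta$.
\end{prop}

\begin{proof}
Grade the fiber by weight plus ghost number. Then $D$ has degree one and each degree is finite-dimensional, so the spectral sequences below converge.

First set $\kappa=\eta=0$, and filter $\Gamma$ by word length. The linear part of $D$ is dual to the complex
\[ \C\xrightarrow{\;0\;}V\longrightarrow S^*\xrightarrow{\;M\;}S\longrightarrow V . \]
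In the notation of Section~\ref{sec:spinors}, the three nonzero maps have images $\Lambda^1E$, $\Lambda^0E$ and $U$. So the homology, read from right to left, is represented by
\[ E,\qquad \Lambda^2E,\qquad \Lambda^3E,\qquad U\cong\Lambda^4E,\qquad \C\cong\Lambda^5E . \]
The next page is the tensor algebra on the dual of this homology. Its differential is dual to an associative product on the homology.

Multiplication by $E$ on the first four summands comes from the following terms in \eqref{eq:D}: $\slashed F\e$, $J$, $[X_n,\psi^+\gamma^{mn}\e]$ and $[X^{+m},X_m]$. Since $E$ acts on spinors by the wedge product and $\e=1$, each of these is a nonzero multiple of the wedge product. So our algebra is generated by $E$, whose elements square to zero. Counting dimensions, it is $\Lambda^{>0}E$. Thus this page is the cobar construction of an exterior algebra, whose cohomology is a polynomial algebra on five generators. These are represented by the cocycles $z_i = a_i\cdot X$, where $a_i$ is a basis of $U$. Hence the cohomology of $\Gamma$ is $\C[z_1,\dots,z_5]$.

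Now restore $\kappa$ and $\eta$, and filter by polynomial degree in them. For fixed $\e$ the differential $d$ is linear, and the first page is
\[ \C[z_i]\otimes\Lambda[a_i\cdot\kappa]\otimes\Sym T^* . \]
Its differential sends $z_i$ to $a_i\cdot\kappa$. What survives is $\Sym T^*$.
\end{proof}

The complex $(R\otimes\Gamma)|_Q$ is homogeneous, so its cohomology sheaves are vector bundles with these fibers. Regard $T$ and $U$ as bundles on $Q$. We conclude that the cohomology sheaves of $\cH$ are the bundles $\Sym^jT^*(m)$, whose $q$th cohomology contributes to $\HH^g(\cH)$ with
\begin{equation}\label{eq:book}
w = 8+3j-m, \qquad g = q+j+m-2, \qquad \Omega = (-1)^{j+1} .
\end{equation}

\subsection{Applying Bott's theorem}

\begin{prop}\label{prop:bott}
We have $\HH^g(\cH)=0$ for $g<0$ and for even $g\geq2$, and $\HH^1(\cH)^+=0$. The group $\HH^0(\cH)^+$ is one-dimensional for odd $n\geq3$, and zero otherwise.
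\end{prop}

\begin{proof}
The exact sequence $0\to U^*(-1)\to S^*\otimes\cO\to T^*\to0$ gives a resolution of $\Sym^jT^*(m)$ whose $k$th term is
\[ \Lambda^kU^*(m-k)\otimes\Sym^{j-k}S^*, \qquad 0\leq k\leq5 . \]
The $i$th cohomology of this term contributes to $q=i-k$. Only $q\geq0$ matters.

Put $x=(m-k)/2$. The bundle $\Lambda^kU^*(m-k)$ has highest weight $(1^k,0^{5-k})+(x,\dots,x)$. Adding $(4,3,2,1,0)$ gives the decreasing sequence
\[ \nu = (x+5,\,x+4,\,\dots,\,x)\quad\text{with $x+5-k$ omitted}. \]
Bott's theorem \cite{Bott} says that there is no cohomology if two entries of $\nu$ sum to zero. Otherwise there is cohomology only in degree $i$, the number of pairs of entries with negative sum. It is the irreducible representation whose highest weight plus $(4,3,2,1,0)$ is Weyl conjugate to $\nu$.

We also need the decomposition of $\Sym^lS^*$ \cite{HU}. It contains one copy of each irreducible representation with highest weight
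\[ (a,0,0,0,0)+\tfrac b2(1,1,1,1,1), \qquad a,b\geq0,\quad 2a+b=l , \]
and nothing else. So an invariant can occur only if the absolute values of the entries of $\nu$ are
\begin{equation}\label{eq:abs}
\tfrac b2,\ \ \tfrac b2+1,\ \ \tfrac b2+2,\ \ \tfrac b2+3,\ \ a+\tfrac b2+4, \qquad\text{with } 2a+b=j-k .
\end{equation}

Only one of the six consecutive numbers is omitted from $\nu$, so they can contain at most one pair of opposites. This leaves four possibilities.

\begin{itemize}
\item $i=0$. Then $k=0$. The dual of $H^0(\cO(m))$ has highest weight $\frac m2(1,1,1,1,-1)$, so it occurs in $\Sym^jS^*$ only if $m=j=0$. That would give $w=8$, which is excluded.

\item $i=1$. Then $\nu=(4,3,2,0,-1)$ and $k=3$, so $q<0$.

\item $i=9$. Then $\nu=(1,0,-2,-3,-4)$, so $k=j=2$ and $m=-6$. This gives $g=1$ and $\Omega=-1$.

\item $i=10$. Condition \eqref{eq:abs} rules out $k=2$ and $k=3$. For $k=1$ it requires $x=-\frac92$ and $j=2$, giving $w=22$, which is not a multiple of 4. The remaining cases are as follows, with at most one invariant in each:
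\[
\begin{array}{c|ccc}
k & m & j & g \\ \hline
0 & -8-j & n-2\geq0 & 0 \\
5 & -j & n\geq5 & 3 \\
4 & -j & n\geq6 & 4
\end{array}
\]
\end{itemize}

The invariant with $k=4$ is the image of the one with $k=5$. We check this on the Serre duals, using that the canonical bundle of $Q$ is $\cO(-8)$. Write elements of $\Sym S$ as polynomials in $\rho\in S^*$. The dual differential takes a section of $U^*(j-6) = (V/U)(j-6)$ with components $f^m(\e,\rho)$ to $\e\gamma_m\partial_\rho f^m$. Since $v=0$, it sends
\[ (\e\rho)^{j-6}\,\rho\tg^m\rho\ \longmapsto\ 20\,(\e\rho)^{j-5}\neq0 . \]
This proves all the vanishing claims.

The invariant with $k=0$ does exist, since $H^{10}(\cO(-8-j))$ is dual to $H^0(\cO(j))$, a summand of $\Sym^jS^*$. On it $\Omega=(-1)^{n+1}$. For odd $n$ it survives both spectral sequences, because we found no invariants with $g=\pm1$ and $\Omega=+1$.
\end{proof}

\begin{prop}\label{prop:HC}
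We have $\HH^1(C)^+=0$. The group $\HH^0(C)^+$ is one-dimensional for odd $n\geq3$, and zero otherwise.
\end{prop}

\begin{proof}
The algebra $R$ has no elements of weight $w$ and ghost number at most 2. So for $g\leq1$, \eqref{eq:local} gives $\HH^g(R)\cong H^{g+1}(R')$. By Proposition~\ref{prop:Rprime} this vanishes unless $g=-1$, where $\Omega=+1$.

Now ascend from very negative degrees, using \eqref{eq:const}, \eqref{eq:connes} and the vanishing of $\HH^g(\cH)$ for $g<0$. We find $\HH^g(C)=0$ for $g\leq-2$, and $\HH^{-1}(C)^-=0$. Therefore
\[ \HH^0(C)^+\cong\HH^0(\Cb)^+\cong\HH^0(\cH)^+, \qquad \HH^1(C)^+\hookrightarrow\HH^1(\Cb)^+\hookrightarrow\HH^1(\cH)^+ . \]
Proposition~\ref{prop:bott} finishes the proof.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

For each odd $n\geq7$, we have found one possible obstruction at the origin and one possible deformation on the pure spinors. They cancel.

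\begin{prop}\label{prop:cancel}
For odd $n\geq7$, the map $\HH^0(C)\to H^1(C')$ is onto.
\end{prop}

\begin{proof}
\emph{Step 1: $\HH^g(P\setminus Q,R)=0$ for $g>3$.} Where $v\neq0$, the fiber of $R$ has cohomology $\Lambda[\kappa\cdot v]\otimes\Sym T^*$. The invariant cohomology of a homogeneous bundle is the rational cohomology of the stabilizer with coefficients in the fiber. In degree $q$, this is a subquotient of the boost-invariant part of $\Lambda^q(v\wedge v^\perp)^*$ tensored with the fiber.

The boost acts as $1$ on $v\wedge v^\perp$ and as $\frac12$ on $\e$ and $T$, and it fixes $\kappa\cdot v$. So a contribution of degree $p$ in $\kappa$, $j$ in $\eta$ and $m$ in $\e$ requires $2q+j+m-2p=0$. Its total degree is $q+p+j+m=3p-q$. Since $p\leq1$, this is at most 3.

\emph{Step 2: $H^g(R)=0$ for even $g$.} An invariant contains an even number of spinors, so here it has even degree $p$ in $\kappa$. Now $R$ is the Koszul complex of the ten quadrics $\e\gamma\eta$. By Section~\ref{sec:spinors}, their zero set has dimension $16+7$, and so codimension 9. The Koszul homology therefore vanishes for $p>10-9$. For $p=0$, we use that the invariant polynomials on $S\oplus S$ are generated by the quartic $(\e\gamma\e)\cdot(\eta\gamma\eta)$ \cite{Schwarz}. By \eqref{eq:3psi} this equals $-2(\e\gamma\eta)^2$, which is exact.

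By \eqref{eq:local} and Proposition~\ref{prop:Rprime}, we also get $\HH^g(R)=0$ for even $g$. With Step 1, this gives $\HH^g_Q(R)=0$ for even $g\geq6$.

\emph{Step 3: $\HH^9_Q(C)=0$.} We first show that $\HH^g_Q(C)=0$ for large $g$. The local cohomology sheaf of $\cO_P$ along $Q$ lies in degree 5. It has an increasing filtration with quotients $\Sym^l\mathcal N\otimes\det\mathcal N$, where $\mathcal N=U(2)$ is the normal bundle.

Call the sum of the five coordinates of a weight of $\so(10)$ its \emph{charge}. By Bott's theorem, an irreducible bundle with invariant cohomology has charge at most zero. The charge of $\cO(1)$ is $\frac52$, and that of $\mathcal N$ is 4. A generator of $C^\circ$ of weight $a\geq2$ comes with a twist $\cO(a)$, so it contributes charge at least $\frac52a-\frac52\geq\frac52$. The only negative contribution is $-\frac52w$, from $\cO(-w)$. So monomials with more than $w$ generators contribute nothing, and the degrees that do contribute are bounded.

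Now $\HH_Q(\cH)=\HH(\cH)$ by Proposition~\ref{prop:restrict}. For odd $g\geq9$, Proposition~\ref{prop:bott} shows that $\HH^g_Q(C)$ injects into $\HH^{g+2}_Q(\Cb)$. By Step 2 the latter is a quotient of $\HH^{g+2}_Q(C)$. Descending induction gives the claim.

\emph{Step 4.} By Step 1, $\HH^9_Q(R)\to\HH^9(R)$ is onto. So by Step 3, the map $\HH^9(R)\to\HH^9(C)$ is zero. Using this and $H^{10}(R)=0$, both maps in
\[ \HH^8(\Cb)\to\HH^9(R)\to H^{10}(R') \]
are onto. Hence $\HH^8(\Cb)\to H^9(\Cb')\cong H^{10}(R')$ is onto.

We carry this down the chain of isomorphisms in Proposition~\ref{prop:Cprime}. Let $g=6$, 4, 2 or 0, and suppose that $\HH^{g+2}(\Cb)\to H^{g+3}(\Cb')$ is onto. The map $\HH^g(C)\to\HH^{g+2}(\Cb)$ is onto by Proposition~\ref{prop:bott}. So $\HH^g(C)\to H^{g+1}(C')$ is onto. If $g>0$, it follows that $\HH^g(\Cb)\to H^{g+1}(\Cb')$ is onto, and we can continue.
\end{proof}

We call the classes in the image of $H^0(C')^+\to H^0(C)^+$ \define{D-terms}. By Propositions~\ref{prop:Hprime} and~\ref{prop:Cprime}, each one is the image of $\tr f\otimes1$ for a shift-invariant Lorentz scalar $f(X,\psi)$ of weight $4n-8$. This map is our algebraic substitute for integrating $\tr f$ over sixteen odd coordinates.

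\begin{thm}\label{thm:vanish}
For every $n\geq1$ we have $H^1(C)^+=0$. The D-terms have codimension one in $H^0(C)^+$ for $n=3$ and $n=5$, and they span it for all other $n$. They vanish for $n\leq4$.
\end{thm}

\begin{proof}
The first two claims follow from Propositions~\ref{prop:Cprime}, \ref{prop:HC} and~\ref{prop:cancel}, and the exact sequence
\[ H^0(C')^+\to H^0(C)^+\to\HH^0(C)^+\to H^1(C')^+\to H^1(C)^+\to\HH^1(C)^+ . \]

For the last, note that the nonlinear terms in \eqref{eq:D} are commutators. So the cyclic words of length at most one form a subcomplex $C_1$ of $C$. Its elements of ghost number zero have weight at most 14. Thus for $n\geq2$, any class coming from $H^0(C_1')$ maps to zero in $H^0(C)$.

By \eqref{eq:pbw}, the only shift-invariant scalars of weight at most 8 are, modulo commutators, the multiples of $1$ and of $F_{mn}F^{mn}$. The first lies in $C_1$. For the second, let $e_\alpha$ be a basis of $S$. Using \eqref{eq:D}, we compute in $C'$:
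\begin{align*}
D\big(\tr(\slashed F\psi)^\alpha\otimes e_\alpha\big) &= -8\tr F_{mn}F^{mn}+9\tr(\psi J), \\
D\big(\tr(\psi\psi^+)\otimes1\big) &= \eta\tr\psi^+-\tr(\psi J).
\end{align*}
So $\tr F_{mn}F^{mn}$ is cohomologous to a multiple of $\eta\tr\psi^+$, which lies in $C_1'$.
\end{proof}

\section{The nonabelian Born--Infeld action}\label{sec:finale}

We now have a solution of the master equation at $s=0$, and we know that its obstruction groups vanish. Three things remain. We must solve the equation in a form where $X_m$ can be replaced by $\nabla_m$, identify the abelian limit, and pass to the other division algebras. We return to real coefficients. Theorem~\ref{thm:vanish} still applies, since cohomology commutes with complexification.

\subsection{Solving the master equation}

\begin{defn}
A \define{Born--Infeld solution} is a solution $W=\sum_{n\geq0}s^nW_n$ of \eqref{eq:master}, where $W_0$ is as in Proposition~\ref{prop:W0}, and each $W_n$ with $n\geq1$ is admissible, independent of $\kappa$, and of weight $8+4n$. Two choices of $W_n$ are \define{equivalent} if they differ by a $D$-coboundary, that is, by a canonical change of variables at order $s^n$.
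\end{defn}

\begin{lem}\label{lem:kappa}
Suppose $\sigma\in C$ has ghost number zero and $D\sigma$ is independent of $\kappa$. Then $\sigma$ differs by a coboundary from an element independent of $\kappa$.
\end{lem}

\begin{proof}
The only part of $D$ that raises the degree in $\kappa$ is the derivation $D_+\colon X\mapsto\kappa$. Let $\sigma_p$ be the part of $\sigma$ of highest degree $p$ in $\kappa$, and suppose $p\geq1$. Then $D_+\sigma_p=0$.

Each word in $\sigma_p$ has negative ghost number, so it contains an antifield. Averaging over the ways to mark an antifield exhibits the span of such cyclic words as a direct summand of $(\text{antifields})\otimes\Gamma$, compatibly with shifts. By \eqref{eq:pbw}, $D_+$ has no cohomology there in positive degree. So $\sigma_p=D_+\tau$, and $\sigma-D\tau$ has lower degree in $\kappa$. Now use induction.
\end{proof}

\begin{thm}\label{thm:master}
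Born--Infeld solutions exist. Indeed, for any $n\geq1$, every Born--Infeld solution modulo $s^n$ extends to all orders. The possible choices of $W_n$, up to equivalence, form a finite-dimensional affine space. This space is a point for $n=1$, $2$ and $4$, and a line for $n=3$. Modulo D-terms, it is a line for $n=3$ and $5$, and a point for all other $n$.
\end{thm}

\begin{proof}
Let $W$ be a solution modulo $s^n$. If $n=2$, add the term $-s^2\tr(c^+\,\eta\gamma\eta\cdot X)$. The difference of the two sides of \eqref{eq:master} is then $s^no+O(s^{n+1})$, where $o$ is admissible, independent of $\kappa$, of ghost number one and of weight $8+4n$.

Since $\alpha_s\tr c^+$ is closed and central, the Jacobi identity shows that $D_W$ kills this difference. So $Do=0$. By Theorem~\ref{thm:vanish}, $o=-D\sigma$. By Lemma~\ref{lem:kappa} we may take $\sigma$ independent of $\kappa$, and by projection we may take it admissible and of the right weight. Then $W+s^n\sigma$ is a solution modulo $s^{n+1}$.

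Two choices of $\sigma$ differ by a cocycle. By Lemma~\ref{lem:kappa}, every class in $H^0(C)^+$ arises this way. Theorem~\ref{thm:vanish} gives the remaining claims.
\end{proof}

\subsection{From cyclic words to Lagrangians}

Call an element of $\Gamma$ or $\Gamma_\natural$ \define{covariant} if it is invariant under the shifts of $X$. As in \eqref{eq:pbw}, the covariant elements of $\Gamma$ are the polynomials in $F_{mn}$, the letters other than $X$, and their iterated commutators with $X$. When we substitute $X_m=\nabla_m=\partial_m+A_m$, they become gauge-covariant local expressions.

\begin{lem}\label{lem:cov}
Let $\Gamma_0$ be the free algebra on $X$ and $\psi$.
\begin{enumerate}
\item Every covariant, Lorentz-invariant element of $(\Gamma_0)_\natural$ is the trace of a covariant, Lorentz-invariant element of $\Gamma_0$.
\item If $f\in\Gamma_0$ is covariant, the Euler--Lagrange expressions of the Lagrangian $\tr f(\nabla,\psi)$ are the cyclic derivatives of $\tr f$. If $\tr f=0$ in $(\Gamma_0)_\natural$, this Lagrangian is a divergence.
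\end{enumerate}
\end{lem}

\begin{proof}
Write $Y=(\Gamma_0)_\natural$ and $\overline Y=Y/\R$, and let $V$ act by shifts. In the sequence \eqref{eq:four} for $\Gamma_0$, the two middle terms have no higher Lie algebra cohomology, by \eqref{eq:pbw}. So the cokernel of $\Gamma_0^V\to Y^V$ is $H^2(V,\overline Y)$, and $H^p(V,Y)\cong H^{p+2}(V,\overline Y)$ for $p\geq1$. For even $p$, the space $H^{p+1}(V,\R)=\Lambda^{p+1}V^*$ has no Lorentz invariants. So $H^p(V,Y)\to H^p(V,\overline Y)$ is onto on invariants. Descending from $p>10$, we see that $H^2(V,\overline Y)$ has no invariants. This proves the first part.

For the second, vary $X$ or $\psi$ by a new letter $a$. The variation of $f$ is a sum of terms $f_1[X,\dots[X,a]\dots]f_2$ with $f_1,f_2$ covariant. We move the commutators off $a$ by cyclicity in the algebra, and by integration by parts in the field theory. The results agree. Finally, a polynomial Lagrangian with zero Euler--Lagrange expressions and no constant term is a divergence, as one sees by integrating its variation along a rescaling of the fields.
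\end{proof}

\begin{prop}\label{prop:fields}
A Born--Infeld solution determines a Lagrangian $L=-\tr\ell(\nabla,\psi)$ with $\ell$ covariant, and an odd variation $\delta$ that is covariant and linear in $(\e,\eta)$. The variation $\delta L$ is a divergence. On solutions of the field equations,
\begin{equation}\label{eq:closure}
\delta^2A_m=F_{mn}u^n+\nabla_m\Lambda+\e\gamma_m\eta, \qquad \delta^2\psi=-u^m\nabla_m\psi-[\Lambda,\psi],
\end{equation}
where $u=\e\gamma\e-s^2\eta\gamma\eta$ and $\Lambda$ is covariant.
\end{prop}

\begin{proof}
The only term of $W$ involving $\kappa$ is $\tr(X^+\cdot\kappa)$. So the part of \eqref{eq:master} linear in $\kappa$ says that $W-\tr(c^+\,u\cdot X)$ is covariant. Its cyclic derivatives are then covariant too. By Lemma~\ref{lem:cov}, the part of $W$ without antifields is $\tr\ell$ with $\ell$ covariant, and we may take $\ell$ admissible.

Let $\delta X$ and $\delta\psi$ be $\partial W/\partial X^+$ and $\partial W/\partial\psi^+$, with $\kappa$ and the antifields set to zero. They have ghost number one, so they are linear in $(\e,\eta)$. Setting $\kappa$ and the antifields to zero in \eqref{eq:master} gives $\tr\delta\ell=0$. By Lemma~\ref{lem:cov}, $\delta L$ is a divergence.

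Now apply \eqref{eq:square} to $X$ and $\psi$, and set $\kappa$ and the antifields to zero. The element $h$ becomes $u\cdot X+\Lambda$ with $\Lambda$ covariant. The terms of $D_WX$ and $D_W\psi$ linear in $X^+$ and $\psi^+$ contribute covariant expressions linear in the field equations. The term $\kappa$ in $D_WX$ contributes $-\e\gamma\eta$. This gives \eqref{eq:closure}.
\end{proof}

\subsection{The abelian limit}

That the two supersymmetries single out the Born--Infeld function is a familiar principle; see \cite{BG} for dimension 4. Here is a proof in our setting.

\begin{prop}\label{prop:BI}
Let $N=1$, and let $\Phi(F)$ be the value of $L$ for $\psi=0$ and constant $F$. Regarding $F$ as an endomorphism of $V$, we have
\[ \Phi(F)=\frac{1-\sqrt{\det(1+f)}}{4s^2}, \qquad f=2isF . \]
\end{prop}

\begin{proof}
We work over $\C((s))$ and write $\zeta=(\e,\eta)$. Count the derivatives acting on $F$ and $\psi$. Considering weights modulo 4, we see that
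\[ \delta\psi=G\zeta+\cdots, \qquad \delta A_m=Y_m(\zeta)\,\psi+\cdots , \]
where $G$ and $Y$ depend on $F$, and the omitted terms have at least two derivatives or at least two more factors of $\psi$. Likewise, the terms of $L$ without $\psi$ have an even number of derivatives, and those quadratic in $\psi$ have an odd number.

\emph{The unbroken supersymmetries.} A constant $F$ with $\psi=0$ solves the field equations. With $\e_\pm$ and $v_\pm$ as in Section~\ref{sec:spinors}, \eqref{eq:closure} gives
\begin{equation}\label{eq:YG}
4is\;Y(\zeta)\,G\zeta=(1+f)v_+-(1-f)v_- .
\end{equation}
Since $G\zeta=\eta+\slashed F\e+O(s)$, we can write $G\zeta=G_1(\Sigma^{-1}\e_--\e_+)$ with $G_1$ invertible and $\Sigma=1+O(s)$. On the kernel of $G$, \eqref{eq:YG} says that $v_-=Ov_+$, where $O=(1-f)^{-1}(1+f)$ is orthogonal. Applying Lemma~\ref{lem:rigid} order by order, $\Sigma$ is the lift of $O$ to spinors.

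Take $\zeta$ in the kernel, with $\e_+=\phi$. Polarizing \eqref{eq:YG} against the pair $(\e_+,\e_-)=(\phi',0)$ gives
\begin{equation}\label{eq:Y}
-2is\;Y(\zeta)\,G_1\phi'=(1+f)\,\phi\gamma\phi' .
\end{equation}

\emph{The Hessian of $\Phi$.} Let $\mathcal E$ be the Euler--Lagrange expression of $\Phi$. The part of $\delta L$ with one $\psi$ and one derivative is a divergence. Varying it with respect to $\psi$ gives an identity
\[ \mathcal E^m\,Y_m(\zeta)=K^m(F)\,\partial_m(G\zeta)+K_0(F,\partial F)\,G\zeta . \]
Evaluate this at a point where $\partial_mF=k_m\,k\wedge a$, for $\zeta$ in the kernel of $G$ at that point. There $\mathcal E\cdot a=-\Phi''(k\wedge a,k\wedge a)$, where $\Phi''$ is the Hessian.

Write $k'=(1+f)^{-1}k$ and $a'=(1+f)^{-1}a$, and suppose these are orthogonal and non-null. We have $O^{-1}dO=2(1+f)^{-1}df\,(1-f)^{-1}$. So in the direction $k\wedge a$, the derivative $\Sigma^{-1}d\Sigma$ is a constant multiple of $\tg(k')\gamma(a')$. Using \eqref{eq:Y}, our identity becomes
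\[ \gamma(e)=K(k)\,\tg(k')\gamma(a'), \qquad e=(1-f)\mathcal E , \]
where $K(k)\colon S\to S^*$ is linear in $k$ and independent of $a$.

Thus $\gamma(e)\tg(a')/|a'|^2$ is independent of $a$. Its bivector part is divisible by three independent choices of $a'$, so it vanishes. Hence $K(k)$ is a multiple of $\gamma(k')$. By linearity in $k$, the multiple depends only on $F$. Since $\mathcal E\cdot a=e\cdot a'$, we obtain
\begin{equation}\label{eq:hess}
\Phi''(k\wedge a,k\wedge a)=\lambda(F)\,|k'\wedge a'|^2
\end{equation}
for some function $\lambda$. Both sides are polynomial in $k\wedge a$, so this holds for all $k$ and $a$.

\emph{Uniqueness.} The Born--Infeld function also satisfies an equation of the form \eqref{eq:hess}. This follows from the formula for a rank two perturbation of a determinant:
\[ \frac{\det(1+f+t\,k\wedge a)}{\det(1+f)}=(1+t\beta)^2+t^2|k'\wedge a'|^2 , \]
where $\beta$ is independent of $t$. The two functions agree at $s=0$. Suppose their difference begins with $s^n\Delta(F)$. Then $\Delta''(k\wedge a,k\wedge a)=\lambda_0(F)|k\wedge a|^2$, with $\lambda_0$ homogeneous of degree $n\geq1$.

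For non-null $k$, the Hessian of $\Delta$ on each affine space $F+k\wedge V$ is thus $\lambda_0$ times a constant nondegenerate form. Symmetry of third derivatives makes $\lambda_0$ constant on that space. These directions span $\Lambda^2V$, so $\lambda_0$ is constant, and hence zero.

Therefore, on a Cartan subalgebra of $\so(10)$, the invariant polynomial $\Delta$ has degree at most one in each of the five standard coordinates. By Weyl invariance it is a multiple of their product. But invariance under $\Omega$ makes $\Delta$ even in $F$. So $\Delta=0$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
In Minkowski spacetime of dimension 3, 4, 6 or 10, there are Lorentz-covariant formal power series
\[ L=L_0+O(s), \qquad \delta A=\e\gamma\psi+O(s), \qquad \delta\psi=\slashed F\e+i\xi+O(s) \]
with the following properties for every gauge group $\mathrm U(N)$.
\begin{enumerate}
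\item The coefficients of $\delta A$ and $\delta\psi$ are $\mathfrak u(N)$-valued polynomials in $F$, $\psi$ and their covariant derivatives, linear in the constant spinors $(\e,\xi)$. The coefficients of $L$ are real, and each is a single trace of a polynomial in $F$, $\psi$ and their covariant derivatives. None of these polynomials depends on $N$.
\item $\delta L$ is a divergence.
\item On solutions of the field equations, and up to gauge transformations,
\[ \delta^2=-(\e\gamma^m\e+s^2\,\xi\gamma^m\xi)\,\partial_m . \]
\item For $N=1$, $\psi=0$ and constant curvature $F=i\mathcal F$,
\[ L=\frac1{4s^2}\Big(1-\sqrt{\det(1+2s\mathcal F)}\Big) . \]
\end{enumerate}
In dimension 10, the transformations with parameters $\e$ and $s\xi$ generate the type IIB supertranslation algebra, with its 32 supersymmetries.
\end{thm}

\begin{proof}
In dimension 10, take a Born--Infeld solution from Theorem~\ref{thm:master} and apply Proposition~\ref{prop:fields} with $\eta=i\xi$. For antihermitian fields and real $\e$ and $\xi$, the adjoint acts on our expressions as $\Omega$. (As everywhere, the sign rule applies when it reverses odd factors.) Since $W$ is admissible, $L$ is real and $\delta$ preserves $\mathfrak u(N)$.

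In \eqref{eq:closure}, the terms with $u$ are $-u^m\partial_m$ plus the gauge transformation with parameter $u^mA_m$. The constant $i\,\e\gamma\xi$ is the gauge transformation with parameter $i\,x\cdot\e\gamma\xi$. This proves the first three properties, and Proposition~\ref{prop:BI} gives the fourth.

For the other dimensions, let $\K\subset\Oc$ be the real numbers, complex numbers or quaternions. The automorphisms of $\Oc$ fixing $\K$ pointwise form the group $\mathrm G_2$, $\mathrm{SU}(3)$ or $\mathrm{SU}(2)$, respectively, and its fixed subalgebra is exactly $\K$. This group acts entrywise on $V$ and $S$, preserving the metric and $\gamma$. By Lemma~\ref{lem:rigid} it acts through the Lorentz group. Its fixed vectors and spinors are those of dimension $k+2$.

Take $\e$ and $\xi$ among the fixed spinors, and set to zero the components of $X$ and $\psi$ that lie in nontrivial representations of this group. The group acts trivially on the remaining algebra. By equivariance, the variations and field equations of the discarded components therefore vanish too. So $\ell$, $\delta$ and all the identities above descend to dimension $k+2$.
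\end{proof}

\subsection{Outlook}

Our series are formal, and we have not found them in closed form. Each coefficient can, however, be computed by solving a finite system of linear equations. Replacing some of the $X_m$ by scalar fields gives actions for coincident D$p$-branes of every dimension. For these, the term $i\,\e\gamma\xi$ in \eqref{eq:closure} supplies the translations transverse to the branes.

We expect that the tree-level effective action of the open superstring is one of the solutions in Theorem~\ref{thm:master}, with its two exceptional parameters related to $\zeta(3)$ and $\zeta(5)$. We have not proved this. A comparison with \cite{Assoc} would be the place to begin. Beyond that lies the problem of curved backgrounds. There the superstring cocycle becomes a closed 3-form on superspace, and one can ask whether the master equation still has a solution.

\begin{thebibliography}{99}

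\bibitem{APS} M.\ Aganagic, C.\ Popescu and J.\ H.\ Schwarz, Gauge-invariant and gauge-fixed D-brane actions, arXiv:hep-th/9701080.

\bibitem{BG} J.\ Bagger and A.\ Galperin, New Goldstone multiplet for partially broken supersymmetry, arXiv:hep-th/9608177.

\bibitem{BS} I.\ Bandos and U.\ D.\ M.\ Sarraga, Complete nonlinear action for supersymmetric multiple D0-brane system, arXiv:2204.05973.

\bibitem{BT} E.\ Bergshoeff and P.\ K.\ Townsend, Super D-branes, arXiv:hep-th/9611173.

\bibitem{Bott} R.\ Bott, Homogeneous vector bundles, \emph{Ann.\ Math.} \textbf{66} (1957), 203--248.

\bibitem{BE} D.\ Buchsbaum and D.\ Eisenbud, What makes a complex exact?, \emph{J.\ Algebra} \textbf{25} (1973), 259--268.

\bibitem{CNT} M.\ Cederwall, B.\ E.\ W.\ Nilsson and D.\ Tsimpis, $D=10$ super-Yang--Mills at $O(\alpha'^2)$, arXiv:hep-th/0104236.

\bibitem{CLWY} C.-M.\ Chang, Y.-H.\ Lin, Y.\ Wang and X.\ Yin, Deformations with maximal supersymmetries, Parts 1 and 2, arXiv:1403.0545 and arXiv:1403.0709.

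\bibitem{CDE} A.\ Collinucci, M.\ de Roo and M.\ G.\ C.\ Eenink, Supersymmetric Yang--Mills theory at order $\alpha'^3$, arXiv:hep-th/0205150.

\bibitem{ESW} C.\ Elliott, P.\ Safronov and B.\ R.\ Williams, A taxonomy of twists of supersymmetric Yang--Mills theory, arXiv:2002.10517.

\bibitem{FSS} D.\ Fiorenza, H.\ Sati and U.\ Schreiber, Super Lie $n$-algebra extensions, higher WZW models and super $p$-branes with tensor multiplet fields, arXiv:1308.5264.

\bibitem{HLW} P.\ S.\ Howe, U.\ Lindstr\"om and L.\ Wulff, Kappa-symmetry for coincident D-branes, arXiv:0706.2494.

\bibitem{HLW2} P.\ S.\ Howe, U.\ Lindstr\"om and L.\ Wulff, $D=10$ supersymmetric Yang--Mills theory at $\alpha'^4$, arXiv:1004.3466.

\bibitem{HU} R.\ Howe and T.\ Umeda, The Capelli identity, the double commutant theorem, and multiplicity-free actions, \emph{Math.\ Ann.} \textbf{290} (1991), 565--619.

\bibitem{Huerta} J.\ Huerta, \emph{Division Algebras, Supersymmetry and Higher Gauge Theory}, Ph.D.\ thesis, University of California, Riverside, 2011, arXiv:1106.3385.

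\bibitem{Igusa} J.\ Igusa, A classification of spinors up to dimension twelve, \emph{Amer.\ J.\ Math.} \textbf{92} (1970), 997--1028.

\bibitem{Kontsevich} M.\ Kontsevich, Formal (non)commutative symplectic geometry, in \emph{The Gelfand Mathematical Seminars, 1990--1992}, Birkh\"auser, 1993, 173--187.

\bibitem{Kostant} B.\ Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann.\ Math.} \textbf{74} (1961), 329--387.

\bibitem{MS} M.\ V.\ Movshev and A.\ Schwarz, Supersymmetric deformations of maximally supersymmetric gauge theories, arXiv:0910.0620.

\bibitem{Schwarz} G.\ W.\ Schwarz, Representations of simple Lie groups with regular rings of invariants, \emph{Invent.\ Math.} \textbf{49} (1978), 167--191.

\bibitem{Sung} I.\ Sung, All-multiplicity completion of maximally supersymmetric gauge amplitudes, arXiv:2610.10712.

\bibitem{Tseytlin} A.\ A.\ Tseytlin, On non-abelian generalisation of Born--Infeld action in string theory, arXiv:hep-th/9701125.

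\bibitem{Assoc} The non-Abelian D-brane effective action from the Drinfeld associator, preprint, arXiv:2612.39767.

\end{thebibliography}

\end{document}
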